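\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,parskip}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\newcommand{\slice}[2]{\mathrm{sl}_{#1}(#2)}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}

\title{Finite slices of Okamoto's functions and a dichotomy for typical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
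Let $K_q$ be the graph of Okamoto's function with parameter $q\in(1,2)$. Baker and Bender showed that $K_q$ has a horizontal slice with exactly three elements if $q>1.99803\ldots$. We prove this for all $q>1.96594\ldots$. Next, for every odd $n\ge3$, we find a slice with exactly $n$ elements for all $q$ in an open set of full measure in $(2-10^{-5}n^{-3},2)$. Finally, we show that no interval works for all $n$: for almost every $q\in(1,2)$, every horizontal slice either has at most $M(q)$ elements or has Hausdorff dimension at least $s(q)>0$. The last two results have analogues for base $q$ expansions. In particular, the bases in which some number has countably infinitely many expansions form a null set.
\end{abstract}

\section{Introduction}

Marstrand's slicing theorem \cite{Mar} gives the dimension of the intersection of a planar set with a typical line. When the set has dynamical structure one can hope to control \emph{every} line, as in the solutions of Furstenberg's intersection conjecture by Shmerkin \cite{Shm} and Wu \cite{Wu1}. Those theorems limit how large a slice can be. Our subject is the unusually small slices of a family of self-affine curves.

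For $q\in(1,2)$ put $\lambda=1/q$ and
$$u_0(y)=\lambda y,\qquad u_1(y)=\lambda-(2\lambda-1)y,\qquad u_2(y)=\lambda y+1-\lambda .$$
The attractor $K_q$ of the three maps $(x,y)\mapsto(\frac{x+i}{3},u_i(y))$ is the graph of \emph{Okamoto's function} \cite{Oka}. Its horizontal slices are the sets $\slice qy=\{x:(x,y)\in K_q\}$, $y\in[0,1]$. B\'ar\'any and Prokaj \cite{BP} showed that, for typical $q$, almost every slice has dimension $\hdim K_q-1$.

For $n\in\mathbb N\cup\{\aleph_0\}$, let $\mathcal C_n$ be the set of $q$ for which some slice has exactly $n$ elements. Let $q_k$ be the $k$-Bonacci number, the root in $(1,2)$ of $q^k=q^{k-1}+\dots+q+1$. The main theorem of Baker and Bender \cite{BB1} is the inclusion $(q_9,2)\subset\mathcal C_3$, where $q_9\approx1.99803$. They also proved that for $k\geq3$ the number $q_k$ lies in $\mathcal C_{\aleph_0}$ and in $\mathcal C_n$ for every odd $n$. For the parameters at which every slice is a singleton or uncountable, they proved that the uncountable slices have positive dimension. The examples they give of such parameters lie below the Komornik--Loreti constant $1.787\ldots$.

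There is a parallel problem for base $q$ expansions $x=\sum_{j\ge1}a_jq^{-j}$, $a_j\in\{0,1\}$. Let $\mathcal B_n$ be the set of $q$ for which some $x$ has exactly $n$ expansions. Sidorov \cite{Sid2} proved that $[q_3,2)\subset\mathcal B_2$ and asked whether $\mathcal B_{\aleph_0}$ contains an interval. He also stated that every $\mathcal B_n$ contains a left neighbourhood of $2$. Baker and Bender \cite{BB2} report that they believe the proof of this statement to be incorrect, and they show that $\mathcal B_n$ contains the interval $|q-q_k|<q_k^{-nk-3}$ for all large $k$. For almost every $q$, Baker and Zou \cite{BZ} bounded the dimension of the set of points with $n$ expansions.

Our first theorem makes the interval of \cite{BB1} about seventeen times longer.

\begin{customthm}{1}\label{thm1}
For every $q\in(q_5,2)=(1.96594\ldots,2)$, some horizontal slice of $K_q$ has exactly three elements.
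\end{customthm}

The second replaces three by any odd number, at the cost of a null set.

\begin{customthm}{2}\label{thm2}
Let $n\ge3$ and $V_n=(2-10^{-5}n^{-3},2)$. If $n$ is odd, then $\mathcal C_n$ contains an open subset of $V_n$ of full Lebesgue measure. The same holds for $\mathcal B_n$, whether $n$ is odd or even.
\end{customthm}

These theorems, together with the behaviour at the numbers $q_k$, suggest that every odd cardinality should occur once $q$ is close enough to $2$. This is false.

\begin{customthm}{3}\label{thm3}
There is a set $\mathcal E\subset(1,2)$, with $\hdim(\mathcal E\cap(1,b])<1$ for every $b<2$, such that for each $q\in(1,2)\setminus\mathcal E$ there are $M\in\mathbb N$ and $s>0$ with the following properties.
\begin{enumerate}
\item For every $y\in[0,1]$, either $|\slice qy|\le M$ or $\hdim\slice qy\ge s$.
\item Every $x\in[0,\frac1{q-1}]$ has either at most $M$ base $q$ expansions or a continuum of them.
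\end{enumerate}
\end{customthm}

\begin{customcor}{3}
The sets $\mathcal C_{\aleph_0}$ and $\mathcal B_{\aleph_0}$ are Lebesgue null. Almost every $q$ lies in only finitely many of the sets $\mathcal C_n$ and $\mathcal B_n$. In particular, no interval is contained in infinitely many of them.
\end{customcor}

This answers Sidorov's question in the negative. Theorems \ref{thm2} and \ref{thm3} together show that, for almost every $q$, there is a largest finite cardinality of a slice and that it is at least a constant times $(2-q)^{-1/3}$. The set $\mathcal E$ necessarily has Hausdorff dimension $1$ (Proposition \ref{prop:sharp}).

Three points remain open. We do not claim that $q_5$ is optimal. We do not know whether the null set in Theorem \ref{thm2} can be removed. Our proof of Theorem \ref{thm3} gives no explicit value of $M$.

Section \ref{sec:background} fixes notation and describes some thick Cantor sets. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:one}, \ref{sec:two} and \ref{sec:three}, which are independent of one another.

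\section{Background and preliminaries}\label{sec:background}

\subsection{Codings}

For a word $w=w_1\ldots w_n$ over $\{0,1,2\}$ write $u_w=u_{w_1}\circ\dots\circ u_{w_n}$, and let $\rho_w=\rho_w(\lambda)$ be its contraction ratio. For an infinite sequence $\omega$ put $g_\omega(\lambda)=\lim_n u_{\omega_1\ldots\omega_n}(0)$. We call $\omega$ a \emph{coding} of $y$ if $g_\omega(\lambda)=y$. The slice $\slice qy$ is the image of the set of codings of $y$ under $\pi_3(\omega)=\sum\omega_j3^{-j}$. If no coding of $y$ ends in $0^\infty$, then $\pi_3$ is injective on this set.

Words and sequences over $\{0,2\}$ are called \emph{binary}. For binary $\alpha$ we have $g_\alpha(\lambda)=(q-1)\sum(\alpha_j/2)q^{-j}$. Thus the binary codings of $y$ correspond to the base $q$ expansions of $y/(q-1)$.

Let $J=[1-\lambda,\lambda]=u_1([0,1])$. A point to the left of $J$ only has codings beginning with $0$, and a point to the right of $J$ only has codings beginning with $2$. For a point $y=u_1(z)$ of $J$ all three symbols are possible, and
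\begin{equation}\label{children}
u_0^{-1}(y)=1-(2-q)z,\qquad u_1^{-1}(y)=z,\qquad u_2^{-1}(y)=(2-q)(1-z).
\end{equation}
With $\sigma$ the shift, we call $j\ge0$ a \emph{branching time} of $\omega$ if $g_{\sigma^j\omega}(\lambda)\in J$. Let $U$ be the set of points with a unique coding, or equivalently with a coding that has no branching time. It is symmetric about $1/2$, and it is Lebesgue null by \cite{Sid1}.

We call $g'_\omega(\lambda)$ the \emph{slope} of $\omega$. The series $g_\omega=\sum_{j\ge0}u_{\omega_{j+1}}(0)\prod_{i\le j}u'_{\omega_i}$ and its first two termwise derivatives in $\lambda$ converge uniformly in $\omega$ and $\lambda\in[\frac12,\frac23]$. On this range, therefore, the slope is continuous in $(\omega,\lambda)$, and $g'_\omega$ and $g''_\omega$ are uniformly bounded. Differentiation gives
\begin{equation}\label{slopes}
g'_{0\omega}=g_\omega+\lambda g'_\omega,\qquad g'_{1\omega}=1-2g_\omega-(2\lambda-1)g'_\omega,\qquad g'_{2\omega}=g_\omega-1+\lambda g'_\omega ,
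\end{equation}
whence $|g'_\omega|\le1/(1-\lambda)$. Also, if $w\omega$ and $w\omega'$ are codings of the same point, then
\begin{equation}\label{prefix}
|g'_{w\omega}(\lambda)-g'_{w\omega'}(\lambda)|=\rho_w\,|g'_\omega(\lambda)-g'_{\omega'}(\lambda)|.
\end{equation}

\subsection{Thick subsets of $U$}

A \emph{gap} of a compact set $Y\subset\R$ is a component of $\R\setminus Y$. We say that $Y$ has \emph{thickness at least} $\tau$ if
$$\dist(G,G')\ge\tau\min\{|G|,|G'|\}$$
for all distinct gaps $G,G'$ that are not both unbounded. This is a reformulation of Newhouse's definition.

Let $\Sigma_K$ be the set of binary sequences with no run of $K$ equal symbols, and let $X_K=\{g_\alpha(\lambda):\alpha\in\Sigma_K\}$. Sets of this kind are used in \cite{Sid2,BB1}. We need a slightly better thickness estimate than the one given there.

\begin{lemma}\label{lem:X}
Let $K\ge3$ and $q\in(q_K,2)$. Put $p=(1+q+\dots+q^{K-1})^{-1}$, $a=q^{K-1}p$ and $G_0=(1-a,a)$.
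\begin{enumerate}[(a)]
\item We have $J\subset G_0$, $p/2<|G_0|\le p$ and $\conv X_K=[p,1-p]$. Moreover $\lambda^tX_K\subset U$ for all integers $t\ge0$.
\item The bounded gaps of $X_K$ are the intervals $u_v(G_0)$, where $v$ is a binary word that has no run of length $K$ and does not end in a run of length $K-1$. For such $v$ and any proper prefix $v'$ of $v$, the interval $u_{v'}^{-1}u_v(G_0)$ is disjoint from $G_0$.
\item $X_K$ has thickness at least $1+q+\dots+q^{K-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $q>q_K$ says that $q^Kp>1$. Hence $a>\lambda$ and $p=u_2^{-1}(a)>u_2^{-1}(\lambda)=2-q$. Also
$$|G_0|/p=q^{K-1}-q^{K-2}-\dots-1=\frac{1-(2-q)q^{K-1}}{q-1}.$$
The middle expression exceeds $1/q$ and the last is at most $1$.

Let $T=u_0^{-1}$ to the left of $G_0$ and $T=u_2^{-1}$ to its right. Starting from $[p,1-p]$, remove at step $j=0,1,\ldots$ the points whose $j$th iterate lies in $G_0$. We have $T(a)=p$ and $T(1-a)=1-p$. By induction, the set remaining before step $j\geq1$ is a disjoint union of intervals $u_v(I_v)$, indexed by the binary words $v$ of length $j$ with no run of length $K$. Here $I_v=[q^ip,1-p]$ if the final run of $v$ is $0^i$, and $I_v=[p,1-q^ip]$ if it is $2^i$. If $i=K-1$ then $I_v$ misses $G_0$. Otherwise $I_v\supset[a/q,1-a/q]\supset G_0$, as is also true of the initial interval.

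The endpoints of these intervals are never removed, and the limit set is $X_K$. This proves (b) and the inclusion $X_K\subset U$. If $x\in X_K$ then $x\le1-p<q-1$, so $\lambda^ix<1-\lambda$ for all $i\ge1$. This completes (a).

A gap removed at step $j$ has length $\lambda^j|G_0|$. On each side of it lies an interval of length $\lambda^j(1-a-a/q)=\lambda^jp(1+\dots+q^{K-3})$ that meets no gap at least as long. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:one}

As in \cite{BB1}, the problem is to intersect three affine copies of $U$. Baker and Bender build a Cantor set inside two of them and apply Newhouse's gap lemma to this set and the third. We treat the three sets together. Other criteria for multiple intersections appear in \cite{HKY,FY,STY}.

\subsection{A gap lemma for three sets}

\begin{lemma}\label{lem:three}
Let $Y_1,Y_2,Y_3$ be compact sets of thickness at least $\tau=3+2\sqrt3$. Suppose that $I=\bigcap\conv Y_i$ is a nondegenerate interval, at least six times as long as every bounded gap of each $Y_i$. Then $Y_1\cap Y_2\cap Y_3\ne\emptyset$.
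\end{lemma}

\begin{proof}
Suppose not. Then the bounded gaps cover $I$. Take a minimal finite subcover and cut $I$ once in the overlap of each pair of consecutive members. This divides $I$ into finitely many intervals, each lying in its own gap. Each of the two components of $\R\setminus I$ is an unbounded gap of some $Y_i$. We call all these intervals \emph{tiles}, and we colour each with the index of the set whose gap it came from. If $A,B$ are distinct tiles of the same colour, not both unbounded, then
\begin{equation}\label{colour}
\dist(A,B)\ge\tau\min\{|A|,|B|\}.
\end{equation}
Put $\phi=1/\sqrt3$ and $c=1+2\phi$. Note that $1+2c<6<\tau$.

\emph{Claim.} Let $A,B$ be non-adjacent tiles, not both unbounded. Let $G$ be a longest tile between them, and suppose that $|G|\le\min\{|A|,|B|\}$. Then $\dist(A,G)$ and $\dist(G,B)$ are at most $\phi|G|$, and so $\dist(A,B)\le c|G|$.

We use induction on the number of tiles between $A$ and $B$. By symmetry, assume that $\ell=\dist(A,G)\ge\dist(G,B)$. We may also assume that $\ell>0$. Let $G'$ be a longest tile between $A$ and $G$. By the inductive hypothesis, $G'$ is within $\phi|G'|$ of both $A$ and $G$, so $\ell\le c|G'|\le c|G|$. In particular $\dist(A,B)\le(1+2c)|G|$.

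By \eqref{colour}, the tiles $A,G,B$ have three different colours, and the colour of $G'$ differs from those of $A$ and $G$. So $G'$ has the colour of $B$, and
$$\tau|G'|\le\dist(G',B)\le\phi|G'|+|G|+\ell .$$
Since $|G'|\ge\ell/c$, we obtain $\ell\le c|G|/(\tau-\phi-c)=\phi|G|$. This proves the claim.

Now let $G$ be a longest bounded tile. By the claim, $G$ is within $c|G|$ of each unbounded tile. Hence $|I|\le(1+2c)|G|<6|G|$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $q\in(q_5,2)$ and $X=X_5$. Since $q>1.965$, Lemma \ref{lem:X} shows that $X$ has thickness at least $6.8>3+2\sqrt3$, and we have $p<1/29$. Choose $t\geq0$ so that $\kappa=(2-q)q^t\in(\lambda,1]$, and consider
$$X,\qquad \kappa^{-1}X,\qquad 1-\kappa^{-1}X .$$
Their convex hulls intersect in $[p/\kappa,1-p/\kappa]$, which has length at least $1-4p>12p$. Their bounded gaps have length at most $2p$. By Lemma \ref{lem:three} there is $z$ such that $z$, $\kappa z$ and $\kappa(1-z)$ all lie in $X$.

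By Lemma \ref{lem:X}(a) and the symmetry of $U$, the three points in \eqref{children} lie in $U$. So $y=u_1(z)$ has exactly three codings. Each ends in an element of $\Sigma_5$, and therefore $|\slice qy|=3$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:two}

We create branchings one at a time. The difficulty is that when one coding is steered into $J$, others may be forced to enter $J$ with it. The argument has three parts.
\begin{enumerate}
\item We define an open set $\mathcal R_N\subset\mathcal C_N$ of parameters at which $N$ codings exist robustly.
\item These codings have different slopes, so a small change of parameter slides them relative to one another.
\item Sliding allows exactly one of them to branch. This gives intervals in $\mathcal R_{N+2}$ that occupy a definite proportion of arbitrarily small neighbourhoods of any point of $\mathcal R_N$.
\end{enumerate}

Fix $n\geq 3$, and let $K$ be the least integer with $2^{K-4}\ge(12n)^3$. Since $2-q_K=q_K^{-K}>2^{-K}$, we have $V_n\subset(q_K,2)$. Bernoulli's inequality gives $(q_K/2)^K\ge1-Kq_K^{-K}/2\ge1/2$, so $q_K^{K-3}\ge2^{K-4}$. Hence for $q\in V_n$ the set $X=X_K$ has thickness at least $(12n)^3$, and $p\le(12n)^{-3}$.

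\subsection{Intersecting several thick sets}

Write $\Gamma(Y,I)$ for the supremum of the lengths of the subintervals of $I$ that are disjoint from $Y$. The next lemma is a version of the standard strategy in Schmidt-type games (compare \cite{FY}).

\begin{lemma}\label{lem:game}
Let $Y_1,\dots,Y_N$, with $N\le n$, be compact sets of thickness at least $(12n)^3$. Let $I\subset\bigcap\conv Y_i$ be a nondegenerate compact interval with $\Gamma(Y_i,I)\le|I|/(2n)$ for all $i$. Then there is $x\in I\cap\bigcap Y_i$ such that
$$\Gamma(Y_i,[x-r,x+r])\le\frac r{12n}\qquad\text{for all $i$ and all }0<r\le\frac{|I|}{12n}.$$
\end{lemma}

\begin{proof}
Put $b=1/(12n)$ and $I_0=I$. Suppose that $I_j$ satisfies the hypothesis. For each $i$, delete from $I_j$ a longest gap of $Y_i$ that meets it. By thickness, the other gaps meeting $I_j$ have length at most $b^3|I_j|$. At least half of $I_j$ remains, in at most $n+1$ components, so what remains contains a closed interval $I_j^*$ of length $3b|I_j|$. Its middle third $I_{j+1}$ again satisfies the hypothesis.

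Let $x$ be the common point of the $I_j$. If $b^2|I_j|<r\le b|I_j|$, then $[x-r,x+r]\subset I_j^*$, so $\Gamma(Y_i,[x-r,x+r])\le b^3|I_j|\le br$. Since $Y_i$ is closed, this also gives $x\in Y_i$.
\end{proof}

\subsection{Frames}

An \emph{$N$-frame} for $q\in V_n$ consists of a nondegenerate compact interval $I$ and a finite tree of words, rooted at the empty word and with $N$ leaves, such that the intervals $I_v=u_v^{-1}(I)$ satisfy the following conditions.
\begin{enumerate}[(F1)]
\item If $v$ is not a leaf, then one of three cases holds: $I_v\subset(0,1-\lambda)$ and the only child is $v0$; $I_v\subset(\lambda,1)$ and the only child is $v2$; or $I_v\subset u_1((\frac14,\frac34))$ and the children are $v0,v1,v2$.
\item If $v$ is a leaf, then $I_v\subset(p,1-p)$ and $\Gamma(X,I_v)<|I_v|/(2n)$.
\end{enumerate}
Let $\mathcal R_N$ be the set of $q\in V_n$ that have an $N$-frame. It is open, because $X$ varies continuously with $q$ in the Hausdorff metric. Taking $I=[\frac13,\frac23]$ and the trivial tree shows that $\mathcal R_1=V_n$.

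Given an $N$-frame with leaves $w_1,\dots,w_N$ and $N\le n$, apply Lemma \ref{lem:game} to the sets $Y_i=u_{w_i}(X)$. The resulting point $y^*$ has exactly $N$ codings, namely $w_i\alpha^i$ with $\alpha^i\in\Sigma_K$. Hence $\mathcal R_N\subset\mathcal C_N$.

\begin{lemma}\label{lem:distinct}
The slopes $s_1,\dots,s_N$ of these codings are distinct.
\end{lemma}

\begin{proof}
By \eqref{prefix} and (F1), it suffices to compare codings of $u_1(z)$, $z\in(\frac14,\frac34)$, that have different first symbols. We have $\lambda<0.501$, so all slopes have modulus less than $2.1$. By \eqref{slopes}, a coding beginning with $1$ has slope in $(-0.6,0.6)$.

By \eqref{children}, a coding beginning with $2$ has the form $20^8\omega$, where $g_{0^8\omega}<10^{-5}$ and $|g'_{0^8\omega}|\le8\lambda^7+2.1\lambda^8<0.1$. By \eqref{slopes}, its slope is less than $-0.9$. By symmetry, a coding beginning with $0$ has slope greater than $0.9$.
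\end{proof}

\begin{proposition}\label{prop:step}
If $N+2\le n$, then $\mathcal R_N\setminus\mathcal R_{N+2}$ is Lebesgue null.
\end{proposition}

\begin{proof}
Let $1/\lambda^*\in\mathcal R_N$, and take $w_i$, $Y_i$, $y^*$, $\alpha^i$, $s_i$ as above, at the parameter $\lambda^*$. Let $v=w_1v'$, where $v'$ is a prefix of $\alpha^1$ that does not end in a run of length $K-1$. Such prefixes can be arbitrarily long, and $o(\cdot)$ will refer to $|v'|\to\infty$. Put
$$\rho=\rho_v(\lambda^*),\qquad h=(2\lambda^*-1)\rho,\qquad\gamma(\lambda)=u_v(\tfrac12)=g_{v1^\infty}(\lambda).$$
Then $|\gamma(\lambda^*)-y^*|\le\rho$ and $\gamma'(\lambda^*)=s_1+o(1)$.

For $i\ge2$ let $d_i=s_1-s_i$, which is nonzero by Lemma \ref{lem:distinct}. Fix $A\geq1$ with $A|d_i|\ge12n$ for all $i\geq 2$. Let $\Theta=[-A\rho,A\rho]$ and $Y_i'=\{\theta:\gamma(\lambda^*)+d_i\theta\in Y_i\}$. The interval $\gamma(\lambda^*)+d_i\Theta$ lies within $2A|d_i|\rho$ of $y^*$. So for long $v'$ the choice of $y^*$ gives $\Theta\subset\conv Y_i'$ and $\Gamma(Y_i',\Theta)\le|\Theta|/(12n)$.

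We apply Lemma \ref{lem:game} again, now to the sets $Y_i'$. Since $h/|d_i|\le|\Theta|/(12n)$, we obtain $\theta^*\in\Theta$ such that the points $y_i=\gamma(\lambda^*)+d_i\theta^*$ satisfy
\begin{equation}\label{dense}
\Gamma(Y_i,[y_i-h,y_i+h])\le h/(12n)\qquad(i\ge2).
\end{equation}
If $N=1$, we simply take $\theta^*=0$.

Fix $c>0$, independent of $v'$, with $c\rho|d_i|\le h/(100n)$ for all $i\ge2$. Let $\lambda=\lambda^*+\theta$ with $|\theta-\theta^*|\le c\rho$. We claim that $1/\lambda\in\mathcal R_{N+2}$ when $v'$ is long.

Suppose that $i\geq2$, $\alpha\in\Sigma_K$ and $|g_{w_i\alpha}(\lambda^*)-y_i|\le h$. Then $g_{w_i\alpha}(\lambda^*)=y^*+o(1)$. Points of $X$ have unique codings, so by compactness the slope of $w_i\alpha$ is $s_i+o(1)$, uniformly in such $\alpha$. Taylor's theorem gives
$$g_{w_i\alpha}(\lambda)-\gamma(\lambda)=\big(g_{w_i\alpha}(\lambda^*)-y_i\big)-d_i(\theta-\theta^*)+o(\rho).$$
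The last two terms together have modulus at most $h/(50n)$.

From now on we work at the parameter $\lambda$. Let $I'=u_{v1}([\frac13,\frac23])$. This interval has centre $\gamma(\lambda)$ and length $(1+o(1))h/3$. By \eqref{dense} and the last display,
$$\Gamma(u_{w_i}(X),I')\le\frac h{12n}+\frac{2h}{50n}<\frac{|I'|}{2n}\qquad(i\ge2).$$
Since $I'$ shrinks to $y^*$ and $\lambda\to\lambda^*$, condition (F1) holds for $I'$ at the old internal vertices, and (F2) holds at $w_2,\dots,w_N$.

Choose $t$ with $\kappa=(2-q)q^t\in(\lambda,1]$, and replace the leaf $w_1$ by the paths leading to $v1$, $v20^t$ and $v02^t$. Condition (F1) holds between $w_1$ and $v$ by Lemma \ref{lem:X}(b). It holds at $v$ by the definition of $I'$, and beyond $v$ by \eqref{children}. The intervals at the three new leaves are $[\frac13,\frac23]$, $\kappa[\frac13,\frac23]$ and $1-\kappa[\frac13,\frac23]$. They satisfy (F2) because $p\le(12n)^{-3}$. This proves the claim.

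So, for arbitrarily small $\rho$, there is an interval of length $2c\rho$ within $(A+c)\rho$ of $\lambda^*$ on which $1/\lambda\in\mathcal R_{N+2}$. Hence no point of $\mathcal R_N$ is a density point of the complement of $\mathcal R_{N+2}$. The Lebesgue density theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

For odd $n$, Proposition \ref{prop:step} and induction show that the open set $\mathcal R_n\subset\mathcal C_n$ has full measure in $V_n$. For $\mathcal B_n$, omit the child $v1$ in (F1) and in the construction, and count binary codings. The same argument then increases $N$ by one at each step. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec:three}

Logarithms in this section are to base $2$. The proof runs as follows.
\begin{enumerate}
\item For typical $q$, a set of dimension $D<1$ containing $U$ has few additive patterns. As a result, if $\xi$ and $\zeta$ are nearly independent and $\xi+\zeta$ lies in this set, then $(\xi,\zeta)$ has dimension at most about $D$.
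\item If a point has many codings that seldom branch, then the slopes of some of these codings accumulate at a geometric rate. Each such slope imposes a constraint of the type in item 1 on the pair $(\lambda,y)$, in rectangles of a particular shape.
\item For one of these shapes the two coordinates are nearly independent. So the parameters in question form a set of dimension at most about $D$.
\item For all other parameters, a point with many codings has codings that branch with positive frequency.
\end{enumerate}
The idea that nearly parallel projections reveal a product structure comes from Wu's work on projections \cite{Wu2}.

\subsection{Results from the literature}

Let $k\ge2$, and let $\nu$ be a compactly supported probability measure on $\R^d$. For $r=2^{-L}$ put $S_r(\nu)=\sum_Q\nu(Q)^k$, where $Q$ runs over the dyadic cubes of side $r$, and let
$$D_k(\nu)=\liminf_{r\to0}\frac{\log S_r(\nu)}{(k-1)\log r}.$$
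For fixed $C$, the probability that $k$ independent samples from $\nu$ lie within $Cr$ of each other is $O(S_r(\nu))$. We use the main theorem of Corso and Shmerkin in the case of a one-point base.

\begin{customthm}{A}[{\cite[Theorem 1.9]{CS}}]\label{thmA}
Let $0<\varrho<1$, and let $\nu$ be the law of $\sum_{j\ge0}\varrho^jZ_j$, where the $Z_j$ are independent with a common finitely supported law $\Delta$ on $\R^d$. Suppose that:
\begin{enumerate}[(i)]
\item for some $R$ and infinitely many $n$, distinct strings in $(\supp\Delta)^n$ give sums $\sum_{j<n}\varrho^jz_j$ at distance at least $\varrho^{Rn}$;
\item $D_k(\pi\nu)>D_k(\nu)-1$ for every orthogonal projection $\pi$ onto a hyperplane.
\end{enumerate}
Then $(k-1)D_k(\nu)=\log\big(\sum_z\Delta(\{z\})^k\big)/\log\varrho$.
\end{customthm}

Call $\lambda$ \emph{separated} if there is $c>0$ such that, for infinitely many $n$, every nonzero polynomial $f$ of degree less than $n$ with coefficients in $\{0,\pm1,\pm2\}$ satisfies $|f(\lambda)|\ge c^n$. The next statement is \cite[Theorem 1.8]{Hoc} for the maps $x\mapsto\lambda x+i$, $i=0,1,2$.

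\begin{customthm}{B}[Hochman]\label{thmB}
The set of $\lambda\in(0,1)$ that are not separated has Hausdorff dimension zero.
\end{customthm}

\begin{customthm}{C}[Transversality, \cite{PS}]\label{thmC}
There is $\delta_0>0$ such that if $f(x)=1+\sum_{j\ge1}f_jx^j$, with $f_j\in\{0,\pm1\}$, vanishes at $\lambda\in[0,2^{-2/3}]$, then $|f'(\lambda)|\ge\delta_0$.
\end{customthm}

Note that $1/q_2<2^{-2/3}$.

\subsection{Sums of nearly independent random variables}

Let $\W_m(\lambda)$ be the set of prefixes of length $m$ of the binary sequences $\alpha$ such that, for $0\le j<m$,
\begin{equation}\label{W}
g_{\sigma^j\alpha}(\lambda)\le1-\lambda\ \text{ if }\alpha_{j+1}=0,\qquad g_{\sigma^j\alpha}(\lambda)\ge\lambda\ \text{ if }\alpha_{j+1}=2.
\end{equation}
Any $m$ consecutive symbols of a coding that are read at non-branching times form such a word. Put $\mathfrak d(\lambda)=\inf_m\log|\W_m(\lambda)|/(m\log q)$.

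\begin{lemma}\label{lem:W}
For each $m$ and $\lambda$, we have $\W_m(\lambda')\subset\W_m(\lambda)$ for all $\lambda'$ close enough to $\lambda$. The function $\mathfrak d$ is upper semicontinuous, and $\mathfrak d<1$ everywhere.
\end{lemma}

\begin{proof}
Condition \eqref{W} is closed in $(\lambda,\alpha)$. This gives the first assertion, and semicontinuity follows.

The points $g_\alpha(\lambda)$ with $\alpha$ satisfying \eqref{W} form a compact set $E_m$. These sets decrease to the union of $U$ and a countable set, which is null. Different words of $\W_m$ give points of $E_m$ at distance at least $\lambda^m|J|$. Hence $\lambda^m|J||\W_m|$ is at most the measure of the $\lambda^m$-neighbourhood of $E_m$, which tends to $0$. So $|\W_m|<q^m$ for large $m$.
\end{proof}

Until the end of Subsection \ref{sub:forks}, fix a separated $\lambda_0\in(\frac12,1/q_2]$ and a number $D'\in(\mathfrak d(\lambda_0),1)$. Choose $m_0$ so that $\W=\W_{m_0}(\lambda_0)$ has $\varrho^{-D}$ elements, where $\varrho=\lambda_0^{m_0}$ and $D<D'$. Let
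$$F=\{g_\alpha(\lambda_0):\alpha\in\W^{\mathbb N}\},$$
and let $\mu$ be the self-similar measure on $F$ with equal weights. The set $F$ is covered by $O(r^{-D})$ intervals of length $r$. Each interval of radius $r\le1$ centred in $F$ has $\mu$-measure at least a constant times $r^D$.

Fix an integer $k\ge3$ with $k(1-D)>1$. Let $P(x_1,\dots,x_k)=(x_2-x_1,\dots,x_k-x_1)$, and let $\nu$ be the image of $\mu^{\otimes k}$ under $P$.

\begin{lemma}\label{lem:grid}
$S_r(\nu)\le r^{(k^2-k)D-2-o(1)}$ as $r\to0$.
\end{lemma}

\begin{proof}
The measure $\nu$ has the form in Theorem \ref{thmA}, where $\Delta$ is the law of $P(u_{v_1}(0),\dots,u_{v_k}(0))$ for independent uniform $v_l\in\W$. The sums in (i) for two distinct strings differ, in some coordinate, by $(1-\lambda_0)f(\lambda_0)$. Here $f$ is a nonzero polynomial of degree less than $m_0n$ with coefficients in $\{0,\pm1,\pm2\}$. Since $\lambda_0$ is separated, (i) holds.

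To check (ii), let $\pi$ have kernel spanned by $P(e)$, where $e\in\R^k$ is not constant. Let $(Z_{jl})$ be a $k\times k$ array of independent samples from $\mu$. The images under $P$ of its rows are independent samples from $\nu$. So are the images $Y_1,\dots,Y_k$ of its columns.

Now $S_r(\pi\nu)$ is at most the probability that the images of the rows under $\pi P$ agree up to $O(r)$. On this event there are $a_j,b_j\in\R$ with $Z_{jl}-Z_{1l}=a_j+e_lb_j+O(r)$ for all $j,l$. In other words, $Y_l=a+e_lb+O(r)$ for some $a,b\in\R^{k-1}$. Let $\mathcal Q$ be the set of $k$-tuples of dyadic cubes of side $r$ that meet $\supp\nu$ and are compatible with such a relation. By the inequality of arithmetic and geometric means,
$$S_r(\pi\nu)\le\sum_{\mathcal Q}\prod_l\nu(Q_l)\le\frac1k\sum_l\sum_{\mathcal Q}\nu(Q_l)^k .$$
Given $l$, choose $l'$ with $e_{l'}\ne e_l$. Then $Q_l$ and $Q_{l'}$ determine the tuple up to $O(1)$ choices, and there are $O(r^{-kD})$ choices of $Q_{l'}$. Hence $S_r(\pi\nu)=O(r^{-kD}S_r(\nu))$, and
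$$D_k(\pi\nu)\ge D_k(\nu)-\frac{kD}{k-1}>D_k(\nu)-1 .$$

It remains to estimate $\sum_z\Delta(\{z\})^k$. As $\lambda_0$ is separated, this is the proportion of arrays $(v_{jl})\in\W^{k\times k}$ for which $v_{jl}-v_{j1}-v_{1l}+v_{11}=0$ symbol by symbol. In each of the $m_0$ positions, the symbols of such an array form a matrix of the shape $(a_j+b_l)$ that takes at most two values. This matrix must depend only on $j$ or only on $l$. Once we know which alternative holds in each position, the array is determined by its diagonal. Therefore
$$\sum_z\Delta(\{z\})^k\le2^{m_0}|\W|^{k-k^2}\le\varrho^{(k^2-k)D-2},$$
and Theorem \ref{thmA} completes the proof.
\end{proof}

We write $H$ for Shannon entropy and $I(\cdot\,;\cdot)$ for mutual information.

\begin{lemma}\label{lem:entropy}
Given $C\ge1$, the following holds for all large $L$. Let $\xi$ and $\zeta$ be random variables, each taking values among $2^L$ consecutive integers. Suppose that for some real $c_0,c_1,c_2$ with $C^{-1}\le|c_1|,|c_2|\le C$ we always have
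$$\dist\big(c_0+2^{-L}(c_1\xi+c_2\zeta),F\big)\le C2^{-L}.$$
Then $H(\xi,\zeta)\le(D+4/k)L+kI(\xi;\zeta)$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the number of tuples $(\xi_1,\dots,\xi_k,\zeta_1,\dots,\zeta_k)$ such that every pair $(\xi_j,\zeta_l)$ is a possible value of $(\xi,\zeta)$.

We bound $\mathcal N$ from below by the entropy argument familiar from Sidorenko's inequality (see \cite{Sze}). Given $\xi$, let $\vec\zeta$ consist of $k$ conditionally independent copies of $\zeta$. Given $\vec\zeta$, let $\vec\xi$ consist of $k$ conditionally independent copies of $\xi$. Then $(\vec\xi,\vec\zeta)$ is one of our tuples. Since $H(\xi,\vec\zeta)=H(\xi)+kH(\zeta|\xi)$ and $H(\vec\zeta)\le kH(\zeta)$,
$$\log\mathcal N\ge H(\vec\xi,\vec\zeta)=kH(\xi,\vec\zeta)-(k-1)H(\vec\zeta)\ge kH(\xi)+kH(\zeta)-k^2I(\xi;\zeta).$$

For the upper bound let $r=2^{-L}$. Each tuple gives an array $(x_{jl})$ of points of $F$ with $|x_{jl}-c_0-r(c_1\xi_j+c_2\zeta_l)|\le Cr$. The value of $\xi_1$, together with the array up to an error $r$, determines the tuple up to $O(1)$ choices. So we can select at least a constant times $r\mathcal N$ of these arrays that are $r$-separated in the supremum norm.

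The open balls of radius $r/2$ about the selected arrays are disjoint, and each has $\mu^{\otimes k^2}$-measure at least a constant times $r^{k^2D}$. Throughout these balls, the images of the rows under $P$ agree up to $O(r)$. Hence $r^{1+k^2D}\mathcal N=O(S_r(\nu))$. By Lemma \ref{lem:grid}, $\log\mathcal N\le(kD+4)L$ for large $L$. Comparing the two bounds proves the lemma.
\end{proof}

\subsection{Parameters with many quiet codings}\label{sub:forks}

Let $\eta>0$. A binary sequence is \emph{$n$-quiet} if it has at most $2\eta n$ branching times $j<n$. A word $w$ over $\{0,1,2\}$ is an \emph{$n$-fork} of $y$ if $y$ has codings $w\alpha$ and $w\alpha'$, where $\alpha,\alpha'$ are $n$-quiet binary sequences with different first symbols. A \emph{chain} is a set of words totally ordered by the prefix relation.

\begin{proposition}\label{prop:main}
There are a neighbourhood $V$ of $\lambda_0$, an integer $M_0$ and a number $\eta>0$ with $1/\eta\in\mathbb N$ such that the following holds. Let $B_n$ be the set of $\lambda\in V$ for which some $y$ has a chain of $M_0$ $n$-forks, each of length at most $\eta n$. Then $\hdim(\limsup_nB_n)\le D'$.
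\end{proposition}

\begin{proof}
Put $\delta=(D'-D)/4$ and $\lambda_-=(\lambda_0+\frac12)/2$. We choose parameters in the following order.
\begin{itemize}
\item Take $k$ as above, with $4/k<\delta$.
\item Take $L\ge m_0$ large.
\item Take $V\subset[\lambda_-,2^{-2/3}]$ so small that $|\lambda-\lambda_0|\le2^{-L}$ and $\W_{m_0}(\lambda)\subset\W$ for all $\lambda\in V$.
\item Take an integer $m>k/\delta$, and put $M_0=2Lm$.
\item Take $\eta$ small, and finally $n$ large.
\end{itemize}
The constants implied by $O(\cdot)$ and $\asymp$ depend only on $\lambda_0$. This allows us to choose $L$ so that Lemma \ref{lem:entropy} applies in Step 3.

\emph{Step 1: slopes.} For each $\lambda\in B_n$ fix a height $y(\lambda)$ as in the definition. Keeping every $2L$th fork, we obtain a chain of $n$-forks $w_1,\dots,w_m$ with $|w_{i+1}|\ge|w_i|+2L$. Let $s_0$ be the slope of a coding of $y(\lambda)$ that begins with $w_m$.

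By Theorem \ref{thmC} and \eqref{prefix}, the slopes of the two codings at the fork $w_i$ differ by at least $(1-\lambda)\delta_0\rho_{w_i}$. By \eqref{prefix}, both are within $O(\rho_{w_i})$ of $s_0$. So one of these codings, say $w_i\alpha^i$, has a slope $s_i$ satisfying
\begin{equation}\label{lac}
|s_i-s_0|\asymp\rho_{w_i}(\lambda).
\end{equation}

\emph{Step 2: classes.} Let $r_0=(2\lambda_--1)^{2\eta n}$, so that $\rho_{w_i}\ge\sqrt{r_0}$. Divide $B_n$ into classes according to the following data:
\begin{itemize}
\item the words $w_1,\dots,w_m$;
\item for each $i$, the branching times $j<n$ of $\alpha^i$ and the symbols $\alpha^i_{j+1}$ at those times;
\item the intervals of a fixed $r_0$-grid that contain $\lambda,s_1,\dots,s_m$.
\end{itemize}
The logarithm of the number of classes is $O(m\eta\log(1/\eta)n)$.

Fix a class $\Lambda$ and a point $\lambda_1\in\Lambda$. From now on $s_0,\dots,s_m$ denote the values at $\lambda_1$. Since $nr_0\to0$, all $\lambda\in\Lambda$ satisfy $\rho_{w_i}(\lambda)\asymp\rho_{w_i}(\lambda_1)$ and $\lambda^j\asymp\lambda_1^j$ for $j\le n$. Put $\ell_i=\lceil-\log\rho_{w_i}(\lambda_1)\rceil$. Then
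$$0\le\ell_i=O(\eta n),\qquad\ell_{i+1}\ge\ell_i+L,\qquad r_0\le2^{-\ell_i-L}.$$
Let $t(\lambda)=y(\lambda)-s_0\lambda$. An \emph{$(a,b)$-cell} is a level set in $\Lambda$ of the map $\lambda\mapsto(\lfloor2^a\lambda\rfloor,\lfloor2^bt(\lambda)\rfloor)$. Let $N=L\lfloor n/(2L)\rfloor$. Below, $a$ ranges over $0,L,2L,\dots,N-L$.

\emph{Step 3: the structure of a cell.} Fix $i$ and write $w=w_i$ and $\ell=\ell_i$. Let
$$z(\lambda)=y(\lambda)-s_i\lambda=t(\lambda)-(s_i-s_0)\lambda .$$
Let $\lambda,\lambda'$ lie in the same $(a,a+\ell)$-cell, and let $\alpha,\alpha'$ be their sequences $\alpha^i$. Between $\lambda$ and $\lambda'$ the derivative of $g_{w\alpha'}$ is $s_i+O(r_0)$. Hence
\begin{equation}\label{linear}
z(\lambda')-z(\lambda)=\pm\rho_w(\lambda)\big(g_{\alpha'}(\lambda)-g_\alpha(\lambda)\big)+O(2^{-a-\ell-L}),
\end{equation}
where the sign depends only on $w$. By \eqref{lac} the left side is $O(2^{-a-\ell})$. So $g_{\alpha'}(\lambda)-g_\alpha(\lambda)=O(2^{-a})$.

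Suppose that $\alpha$ and $\alpha'$ first differ in position $j+1\le n$. By the definition of the classes, $j$ is a branching time of neither. So $g_{\sigma^j\alpha}(\lambda)$ and $g_{\sigma^j\alpha'}(\lambda')$ lie on opposite sides of their respective intervals $J$. It follows that
$$|g_{\alpha'}(\lambda)-g_\alpha(\lambda)|\ge\lambda^j(2\lambda-1-O(r_0)),$$
and thus $\lambda_1^j\le C_12^{-a}$ for a constant $C_1\ge1$. Let $j_a$ be the least $j\ge0$ that satisfies this last inequality. Then $\lambda_1^{j_a}\asymp2^{-a}$ and $j_a+3L\le3a/2+1+3L\le n$. We have shown that the sequences $\alpha^i$ of all points of the cell share their first $j_a$ symbols.

Call $a$ \emph{regular} if $[j_a,j_a+3L)$ contains none of the branching times recorded for $\alpha^i$. Since $j_{a+L}-j_a\ge L-O(1)$, only $O(\eta n)$ values of $a$ fail to be regular.

Let $a$ be regular. Then $\sigma^{j_a}\alpha'$ begins with a concatenation of words from $\W$ of total length at least $2L$. Since $|\lambda-\lambda_0|\le2^{-L}$, the point $g_{\sigma^{j_a}\alpha'}(\lambda)$ is within $O(2^{-L})$ of $F$. Dividing \eqref{linear} by $\pm\rho_w(\lambda)\lambda^{j_a}$, which has modulus $\asymp2^{-a-\ell}$, we obtain
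$$g_{\sigma^{j_a}\alpha}(\lambda)\pm\frac{z(\lambda')-z(\lambda)}{\rho_w(\lambda)\lambda^{j_a}}=g_{\sigma^{j_a}\alpha'}(\lambda)+O(2^{-L}).$$
Now keep $\lambda$ fixed, let $\lambda'$ vary over the cell, and put $\xi=\lfloor2^{a+L}\lambda'\rfloor$ and $\zeta=\lfloor2^{a+\ell+L}t(\lambda')\rfloor$. By \eqref{lac}, the left side equals $c_0+2^{-L}(c_1\xi+c_2\zeta)+O(2^{-L})$, where $c_0,c_1,c_2$ do not depend on $\lambda'$ and $|c_1|\asymp|c_2|\asymp1$. So Lemma \ref{lem:entropy} applies to any distribution on the cell.

\emph{Step 4: entropy.} Select one point of $\Lambda$ from each dyadic interval of length $2^{-N}$ that meets $\Lambda$. Let $\mathcal M$ be the number of these points, and choose one of them uniformly at random. Let $\Phi(a,b)$ be the entropy of its $(a,b)$-cell, and put
$$\Psi(a,b)=\Phi(a+L,b)-\Phi(a,b)\in[0,L].$$
This is the entropy of $\lfloor2^{a+L}\lambda\rfloor$ given the $(a,b)$-cell, so it is non-increasing in $b$. The mutual information of $\xi$ and $\zeta$ given the $(a,a+\ell_i)$-cell is
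$$I_{a,i}=\Psi(a,a+\ell_i)-\Psi(a,a+\ell_i+L).$$
Since $\ell_{i+1}\ge\ell_i+L$, we have $\sum_iI_{a,i}\le L$ for each $a$. Hence there is an $i$ with $\sum_aI_{a,i}\le N/m$.

For this $i$ and regular $a$, we apply Lemma \ref{lem:entropy} in each cell and average. This gives
$$\Phi(a+L,a+\ell_i+L)-\Phi(a,a+\ell_i)\le(D+4/k)L+kI_{a,i}.$$
For the remaining $a$ the left side is at most $2L$. Also $\Phi(0,\ell_i)=O(\eta n)$. Summing over $a$,
$$\log\mathcal M\le\Phi(N,N+\ell_i)\le(D+4/k+k/m)N+O(L\eta n).$$

Finally we sum over the classes. If $\eta$ is small enough, then for all large $n$ the set $B_n$ is covered by $2^{(D+3\delta)N}$ intervals of length $2^{-N}$. Since $D'=D+4\delta$ and $N\ge n/2-L$, the $D'$th powers of the lengths of all these intervals have a finite sum over $n$. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Let $\mathcal E$ be the set of $q$ for which no suitable $M$ and $s$ exist. If $q<q_2$, then every interior point has a continuum of expansions \cite{EJK}, and the corresponding slices have dimension bounded below \cite[Corollary 2]{BB1}. So $\mathcal E\subset[q_2,2)$.

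We show that, in the setting of Proposition \ref{prop:main}, $1/\lambda\notin\mathcal E$ whenever $\lambda\in V\setminus\limsup B_n$. Put $s=\eta^2/(2\log3)$.

\emph{Binary codings.} We claim that if $y$ has at least $2^{M_0}$ binary codings, then their image under $\pi_3$ has dimension at least $s$.

Let $n_i=(2/\eta)^i$. Consider the prefixes of length $n_i$ of the binary codings of $y$. Call such a prefix \emph{bad} if it extends to a binary coding of $y$ with at most $2n_i$ branching times before $n_{i+1}$, and \emph{good} otherwise. The tree formed by $2^{M_0}$ bad prefixes would contain a chain of $M_0$ vertices with two children. These vertices would be $n$-forks of length at most $\eta n$, for $n=n_i/\eta$. So for large $i$ there are fewer than $2^{M_0}$ bad prefixes, and hence there is a good prefix $v$ of length $n_i$.

Define a probability measure on the binary codings of $y$ by dividing mass equally at each branching time. The cylinder of $v$ has mass at least $2^{-n_i}$. A cylinder of length $n_{l+1}$ that extends a good prefix of length $n_l$ has mass at most $4^{-n_l}$. So the codings that begin with $v$, and whose prefixes of length $n_l$ are good for all $l\ge i$, have mass at least
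$$2^{-n_i}-2^{M_0}\sum_{l\ge i}4^{-n_l}.$$
This is positive when $i$ is large. Restrict the measure to these codings. A cylinder of length $j\in[n_{l+1},n_{l+2})$, with $l\geq i$, then has mass at most $4^{-n_l}\le2^{-\eta^2j/2}$. The mass distribution principle proves the claim. Part 2 of the theorem follows, because the set of binary codings of $y$ is compact.

\emph{All codings.} Suppose that $\hdim\slice qy<s$. If $y\in u_w([0,1])$, then $\slice qy$ contains an affine copy of $\slice q{u_w^{-1}(y)}$. By the claim, $u_w^{-1}(y)$ has fewer than $2^{M_0}$ binary codings. Each of these therefore has fewer than $2^{M_0}$ branching times.

It follows that every word $w$ with $u_w^{-1}(y)\in J$ is an $n$-fork of $y$ for all large $n$. As $\lambda\notin B_n$ for large $n$, there is no chain of $M_0$ such words. Hence $y$ has at most $3^{M_0}$ codings. This proves part 1, with $M=3^{M_0}$.

\emph{The size of $\mathcal E$.} Let $q_2<b<2$. By Lemma \ref{lem:W}, there is $D'<1$ that exceeds $\mathfrak d$ on the compact interval $[1/b,1/q_2]$. Every separated point of this interval has a neighbourhood in which $\{\lambda:1/\lambda\in\mathcal E\}$ has dimension at most $D'$. Countably many of these neighbourhoods cover all the separated points. By Theorem \ref{thmB}, $\hdim(\mathcal E\cap(1,b])\le D'<1$. \qed

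\subsection{The exceptional set has full dimension}

\begin{proposition}\label{prop:sharp}
$\hdim\mathcal C_{\aleph_0}=1$, and hence $\hdim\mathcal E=1$.
\end{proposition}

\begin{proof}
Fix $K\ge3$ and let $f(q)=(2-q)q^{K+2}/2$. Then $f(q_K)>1$ and $f(2)=0$. So for each $\alpha\in\Sigma_K$ there is $q=q(\alpha)\in(q_K,2)$ with $f(q)=g_\alpha(1/q)$. By Lemma \ref{lem:X}(a), $(2-q)/2\in U$. Since $u_1(\frac12)=\frac12$, equation \eqref{children} shows that the codings of $\frac12$ are $1^\infty$ and, for each $j\ge0$, exactly one beginning with $1^j0$ and one beginning with $1^j2$. Thus $q(\alpha)\in\mathcal C_{\aleph_0}$.

If $\alpha$ and $\alpha'$ first differ in position $j+1$, then Lemma \ref{lem:X} gives $|g_\alpha-g_{\alpha'}|\ge2^{-j}|G_0|\ge2^{-j-K-1}$ for all $q\in(q_K,2)$. The functions $f$ and $g_\alpha$ are uniformly Lipschitz, so $|q(\alpha)-q(\alpha')|\ge c_K2^{-j}$ for some $c_K>0$. Hence $\hdim\mathcal C_{\aleph_0}$ is at least the dimension of $\Sigma_K$ in the metric $2^{-j}$. That dimension is $\log q_{K-1}$, which tends to $1$ as $K\to\infty$.
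\end{proof}

\end{document}
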